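\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, allcolors=red]{hyperref}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}

\title{A short proof of the bipartite Erd\H{o}s--McKay theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Long and Ploscaru proved that a bipartite Ramsey graph with vertex classes $V_1$ and $V_2$ has an induced subgraph with exactly $m$ edges for every integer $m$ from $0$ to $\Omega(|V_1||V_2|)$. We give a short proof of their theorem, using only averaging and the pigeonhole principle.
\end{abstract}

\section{Introduction}

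A set of vertices in a graph $G$ is homogeneous if it is a clique or an independent set, and $\hom(G)$ denotes the largest order of such a set. Erd\H{o}s and Szekeres \cite{ESzek} showed that $\hom(G)=\Omega(\log n)$ whenever $G$ has $n$ vertices, while Erd\H{o}s \cite{E47} showed that a random graph typically has $\hom(G)=O(\log n)$. Graphs meeting the latter bound are known as \emph{Ramsey graphs}. Beginning with the density theorem of Erd\H{o}s and Szemer\'edi \cite{ESzem}, many properties of random graphs have been shown to hold for all of them.

Erd\H{o}s and McKay \cite{E92} conjectured that one such property is the existence of an induced subgraph of every size (that is, number of edges) up to $\Omega(n^2)$. Calkin, Frieze and McKay \cite{CFM} verified this for random graphs, and Alon, Krivelevich and Sudakov \cite{AKS} found every size up to $n^{\Omega(1)}$ in any Ramsey graph. Following work of Narayanan, Sahasrabudhe and Tomon \cite{NST19}, Kwan and Sudakov \cite{KS} obtained $\Omega(n^2)$ distinct sizes. The conjecture was finally proved by Kwan, Sah, Sauermann and Sawhney \cite{KSSS}, through a long Fourier-analytic argument.

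This note concerns the bipartite form of the problem. Since a bipartite graph has a very large independent set, the results above do not apply directly, and the Ramsey property has to be redefined. In a bipartite graph $G=(V_1,V_2,E)$, non-empty sets $S\subset V_1$ and $T\subset V_2$ form a \emph{homogeneous pair} if either all or none of the possible edges between them are present.

\begin{dfn}\label{dfn:ramsey}
Let $C>0$. A bipartite graph $G=(V_1,V_2,E)$ is \emph{$C$-bipartite-Ramsey} if it has no homogeneous pair $(S,T)$ with $|S|\ge C\log|V_1|$ and $|T|\ge C\log|V_2|$.
\end{dfn}

It is understood here that $|V_i|\ge C\log|V_i|$ for $i=1,2$, which is automatic once both classes are large in terms of $C$. Without this the definition is vacuous: for example, any edgeless graph with $|V_1|=2$ would be $3$-bipartite-Ramsey.

Baksys and Chen \cite{BC} proved a bipartite counterpart of the theorem of Kwan and Sudakov. Long and Ploscaru \cite{LP} then established the full bipartite analogue of the Erd\H{o}s--McKay conjecture, and it is this result that we reprove.

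\begin{thm}[Long and Ploscaru]\label{thm:main}
For every $C>0$ there exists $\alpha>0$ such that every $C$-bipartite-Ramsey graph $G=(V_1,V_2,E)$ has an induced subgraph with exactly $m$ edges for each integer $0\le m\le\alpha|V_1||V_2|$.
\end{thm}

We keep the outer frame of the proof in \cite{LP}. One fixes a set $A$ in one class, obtains an interval of sizes by exchanging vertices of the other class, and then translates this interval by adding further vertices. The difficulty lies in producing the interval. In \cite{LP} the set $A$ is random, and this step requires richness and diversity of vertices and of pairs, the Erd\H{o}s--Littlewood--Offord theorem, a lemma on progressions in sumsets, and a separate argument to remove modular obstructions.

None of these is needed if each exchange alters the size by exactly one, and such exchanges turn out to be easy to find. If $A\subset V_1$ is small compared with $V_2$, then most of $V_2$ can be divided into groups of a large constant size so that, within each group, all vertices have the same degree into $A$. The Ramsey property forces some vertex $x\notin A$ to have both a neighbour and a non-neighbour in at least half of the groups. Each of these groups then contains two vertices whose degrees into $A\cup\{x\}$ are consecutive.

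The idea of using one vertex to turn equal degrees into consecutive degrees is due to Narayanan, Sahasrabudhe and Tomon \cite[Section 3]{NST17}. They use it to count distinct sizes, after reducing, at a polylogarithmic cost, to the case where a whole class has a single degree. The point here is that the degrees need only agree within groups of constant size. Pairs of vertices with prescribed degree differences also serve as adjusting devices in work of Bollob\'as, Kittipassorn, Narayanan and Scott \cite{BKNS}.\vspace{1mm}

\noindent\textbf{Notation.} For a bipartite graph $G=(V_1,V_2,E)$ we let $\cM(G)$ be the set of sizes of its induced subgraphs. The degree of a vertex $v$ is $d(v)$, and $d^A(v)$ counts its neighbours in a set $A$. Thus, for $A\subset V_1$ and $B\subset V_2$, the subgraph induced by $A\cup B$ has size
\begin{equation}\label{eq:linear}
e(A,B)=\sum_{v\in B}d^A(v).
\end{equation}
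A vertex $x\in V_1$ is \emph{complete} to a set $T\subset V_2$ if it is adjacent to all of $T$, and \emph{anticomplete} to $T$ if it is adjacent to none of $T$. Otherwise $x$ \emph{splits} $T$. For real $a$ and $b$, we use $[a,b]$ for the set of integers $m$ with $a\le m\le b$. Logarithms are to base $2$.

\section{Two tools}

\subsection{Splitting many sets at once}

Our first lemma is the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}, applied to groups of vertices in place of single vertices.

\begin{lem}\label{lem:split}
Let $G=(V_1,V_2,E)$ be a bipartite graph, let $X\subset V_1$ be non-empty, and let $k,\ell$ be positive integers. Let $\cF$ be a family of $r\ge8\ell$ pairwise disjoint $k$-element subsets of $V_2$. If every vertex of $X$ splits fewer than $r/2$ members of $\cF$, then $G$ has a homogeneous pair $(S,T)$ with $|S|\ge|X|/(2\cdot8^{\ell})$ and $|T|=k\ell$.
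\end{lem}

\begin{proof}
Each vertex of $X$ is complete to at least $r/4$ members of $\cF$ or anticomplete to at least $r/4$ of them. Passing to the bipartite complement if necessary, we may assume that at least $|X|/2$ vertices of $X$ are of the first kind. Let $T$ be the union of $\ell$ distinct members of $\cF$, chosen uniformly at random. As $\ell\le r/8$, a vertex of the first kind is complete to $T$ with probability at least
\[
\prod_{i=0}^{\ell-1}\frac{r/4-i}{r-i}\ \ge\ 8^{-\ell}.
\]
So for some choice of $T$, the set $S$ of vertices complete to $T$ has $|S|\ge|X|/(2\cdot8^{\ell})$.
\end{proof}

\subsection{Intervals in subset sums}

The second lemma shows how pairs of consecutive degrees will be used.

\begin{lem}\label{lem:sums}
Let $j\ge0$ be an integer, and let $d_1,\ldots,d_N\in[0,j+1]$ have sum $\sigma$. Suppose that there are $j$ disjoint pairs of indices $\{u,v\}$ with $|d_u-d_v|=1$. Then every integer in $[j^2,\sigma-j^2]$ equals $\sum_{v\in B}d_v$ for some $B\subset[1,N]$.
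\end{lem}

\begin{proof}
Let $b$ be the sum of the smaller terms of the $j$ pairs, so that $b\le j^2$. By choosing one term from each pair we can obtain any sum in $[b,b+j]$. Now add the unpaired terms one at a time. Each translates this block of $j+1$ consecutive integers by at most $j+1$, so no integer is skipped. The unpaired terms have total $\sigma-2b-j$, so the last block ends at $\sigma-b$. Hence we obtain all of $[b,\sigma-b]$, which contains $[j^2,\sigma-j^2]$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Creating consecutive degrees}

The whole construction is contained in the next statement. We will apply it with $k$ a constant and $\ell$ of order $\log n$.

\begin{prop}\label{prop:main}
Let $k,\ell$ be positive integers, and let $G=(V_1,V_2,E)$ be a bipartite graph with $|V_1|=n$ and $|V_2|=N$, where $1\le n\le N$ and $N\ge16k\ell$. If $G$ has no homogeneous pair $(S,T)$ with $|S|\ge n/(4\cdot8^{\ell})$ and $|T|=k\ell$, then
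\[
\big[0,\ nN/(64k^2)\big]\subset\cM(G).
\]
\end{prop}

\begin{proof}
Put $q:=N/(4k)$ and $J:=\lceil n/(8k)\rceil$. For $j=0,1,\ldots,J-1$ in turn, we will choose a new vertex $x_{j+1}\in V_1$ of degree at least $q$ and show that
\begin{equation}\label{eq:step}
\big[jq/2,\ (j+1)q/2\big]\subset\cM(G).
\end{equation}
This suffices, since these intervals cover $[0,Jq/2]$ and $Jq/2\ge nN/(64k^2)$.

Suppose then that $A=\{x_1,\ldots,x_j\}$ has been chosen, with $A=\emptyset$ when $j=0$. Note that $j<n/(8k)\le q/2$. Partition $V_2$ into at most $j+1$ classes according to the value of $d^A(v)$, and cut each class into groups of $k$ vertices, discarding fewer than $k$ vertices from each class. In total we discard fewer than $(j+1)k\le N/8+N/16<N/2$ vertices. The number $r$ of groups therefore satisfies $r\ge N/(2k)=2q\ge8\ell$.

Apply Lemma \ref{lem:split} to these groups and to $X=V_1\setminus A$. Since $|X|\ge n/2$, the homogeneous pair in that lemma cannot exist. So some vertex $x_{j+1}\in X$ splits at least $r/2\ge q$ groups, and in particular $d(x_{j+1})\ge q$. Set $A':=A\cup\{x_{j+1}\}$.

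From each group that is split, take one neighbour and one non-neighbour of $x_{j+1}$. These two vertices have the same degree into $A$, so their degrees into $A'$ differ by exactly one. Thus the numbers $d^{A'}(v)$, for $v\in V_2$, include at least $q\ge j$ disjoint pairs of consecutive values. They also lie in $[0,j+1]$, and their sum is $d(x_1)+\cdots+d(x_{j+1})\ge(j+1)q$. By Lemma \ref{lem:sums} and \eqref{eq:linear}, every integer in
\[
\big[j^2,\ (j+1)q-j^2\big]
\]
equals $e(A',B)$ for some $B\subset V_2$. As $j^2\le jq/2$, this gives \eqref{eq:step}.
\end{proof}

\subsection{Completing the proof}

It remains to choose $k$ and $\ell$. For this we need the observation, also made in \cite{LP}, that the two vertex classes have polynomially related orders.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By symmetry we may assume that $n:=|V_1|\le|V_2|=:N$. Put $k:=\lceil28C^2\rceil$, let $n_0$ be sufficiently large in terms of $C$, and take $\alpha:=\min\{1/(64k^2),\,1/(2n_0^2)\}$.

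Suppose first that $n\ge n_0$. Let $t:=\lceil C\log n\rceil$ and fix $2t$ vertices of $V_1$. Some $N/4^t$ or more vertices of $V_2$ have the same neighbours among these $2t$ vertices, and so form a homogeneous pair with $t$ of them. Hence $N<4^tC\log N\le4Cn^{2C}\log N\le n^{2C}\sqrt N$, which gives $\log N\le4C\log n$. Now let $\ell:=\lfloor(\log n)/6\rfloor$, so that $\ell\ge(\log n)/7$ and $8^\ell\le\sqrt n$. Then
\[
\frac{n}{4\cdot8^{\ell}}\ge\frac{\sqrt n}{4}\ge C\log n,\qquad
k\ell\ge4C^2\log n\ge C\log N,\qquad
N\ge n\ge16k\ell.
\]
As $G$ is $C$-bipartite-Ramsey, Proposition \ref{prop:main} applies and yields $[0,\alpha nN]\subset\cM(G)$.

Now suppose that $n<n_0$. If also $N<n_0$, then $\alpha nN<1$ and only the size $0$ is required. Otherwise at most $C\log N\le N/2$ vertices of $V_2$ are isolated, since any isolated vertices of $V_2$ form a homogeneous pair with $V_1$. Some vertex of $V_1$ therefore has degree at least $N/(2n)\ge\alpha nN$, and the stars centred at this vertex provide all the required sizes.
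\end{proof}

\section{Concluding remarks}

Long and Ploscaru \cite{LP} asked what remains of Theorem \ref{thm:main} when only larger homogeneous pairs are forbidden. Since $k$ need not be constant in Proposition \ref{prop:main}, we obtain a partial answer with no further work.

\begin{cor}
Let $n$ be sufficiently large and let $\log n\le t\le\sqrt n/4$. If $G$ is an $n\times n$ bipartite graph with no homogeneous pair $(S,T)$ satisfying $|S|,|T|\ge t$, then $\cM(G)$ contains every integer from $0$ to $\big(n\log n/(64t)\big)^2$.
\end{cor}

\begin{proof}
Take $\ell=\lfloor(\log n)/6\rfloor$ and $k=\lceil t/\ell\rceil\le8t/\log n$. Then $n/(4\cdot8^\ell)\ge t$ and $t\le k\ell\le2t\le n/16$, so Proposition \ref{prop:main} gives every size up to $n^2/(64k^2)$.
\end{proof}

We do not know whether this bound has the right order when $t$ is much larger than $\log n$.

Finally, our argument relies on \eqref{eq:linear}, which says that once $A$ is fixed, the vertices of $V_2$ contribute to the size independently of one another. In a general Ramsey graph the edges among the exchanged vertices destroy this independence, so the method as it stands does not give a new proof of the theorem of Kwan, Sah, Sauermann and Sawhney \cite{KSSS}.

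\end{document}
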